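\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27truemm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\WD}{\mathit{WD}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\Oo}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\GSO}{\mathrm{GSO}}
\newcommand{\PGSO}{\mathrm{PGSO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GSpin}{\mathrm{GSpin}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\spin}{\mathrm{spin}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
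\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Epsilon dichotomy for strongly tempered models of $\GSp_6$ and triality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the packet form of the epsilon dichotomy conjecture of Wan and Zhang
for the models of $\GSp_6\times\GSp_4$ and $\GSp_6\times\GL_2$ over any $p$-adic field,
for representations with trivial central character.
This includes the stable discrete series, which cannot be reached by endoscopy.
We also identify the distinguished pair, and show that the multiplicity
is at most one without any temperedness assumption.
The same results hold for a model of $\GSp_6\times\GSpin_7$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Since the work of Tunnell and Prasad on $\GL_2$, it has been known that
the existence of an invariant linear form may be decided by a symplectic root number.
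The Gross--Prasad conjecture is the best known instance in higher rank.
Wan and Zhang \cite{WZ1}, \cite{WZ2} singled out ten further strongly tempered spherical pairs
and conjectured a similar rule for each of them.
This paper is about the two pairs which involve $\GSp_6$.
We describe them informally here; the definitions are in \S\ref{models}.
\vskip 5pt

Let $F$ be a finite extension of $\mathbb{Q}_p$. The two pairs are
\[
H_1=\GL_2\ltimes U\subset \GSp_6\times\GL_2
\quad\text{and}\quad
H_2=(\GSp_4\times\GSp_2)^0\subset\GSp_6\times\GSp_4 .
\]
Here $U$ is a $7$-dimensional unipotent group with a character $\xi_1$,
and the superscript $0$ means that the two similitude factors agree. We put $\xi_2=\1$.
Modulo the centre, the second factor is the split group $\SO_{2r+1}$ with $r=1$ or $2$.
For irreducible representations $\pi$ of $\PGSp_6$ and $\tau$ of $\SO_{2r+1}$, set
\[
m_r(\pi,\tau)=\dim\Hom_{H_r}(\pi\boxtimes\tau,\xi_r).
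\]
There is also a multiplicity $m_3(\pi,\tau)$, defined with a Weil representation.
It comes from one of the hyperspherical spaces listed in \cite{MWZ}.
Two questions arise.
\vskip 5pt

\noindent{\bf Problem A:} On which $L$-packets is $m_r$ not identically zero?
\vskip 5pt

\noindent{\bf Problem B:} What is $m_r(\pi,\tau)$ for an individual pair $(\pi,\tau)$?
\vskip 5pt

The dual group of $\PGSp_6$ is $\Spin_7(\C)$, so $\pi$ should have
an $8$-dimensional orthogonal parameter $\phi_\pi^{\spin}$.
We use the one constructed by Gan--Savin \cite{GS}, which is recalled in \S\ref{param}.
Let $\phi_\tau$ be the $2r$-dimensional symplectic parameter of $\tau$.
For a tempered $L$-packet, Wan and Zhang predict that the sum of the multiplicities is
\begin{equation}\label{conj}
\frac{1}{2}\left(1+\ep(1/2,\phi_\pi^{\spin}\otimes\phi_\tau)\right).
\end{equation}
This is the packet form, or weak form, of their conjecture.
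Their full conjecture also names the member which contributes.
The two forms coincide when the packet has only one member,
and we state our result in this case first.

\begin{thm}\label{intro1}
Let $r\in\{1,2,3\}$. Let $\pi$ and $\tau$ be irreducible tempered representations
of $\PGSp_6(F)$ and $\SO_{2r+1}(F)$, each of which is alone in its $L$-packet. Then
\[
m_r(\pi,\tau)=
\begin{cases}
1&\text{if }\ep(1/2,\phi_\pi^{\spin}\otimes\phi_\tau)=+1,\\
0&\text{if }\ep(1/2,\phi_\pi^{\spin}\otimes\phi_\tau)=-1.
\end{cases}
\]
\end{thm}

Theorem \ref{main1} gives \eqref{conj} for general tempered packets, which answers Problem A.
Theorem \ref{main2} answers Problem B for all generic parameters.
For arbitrary parameters we prove the following.

\begin{thm}\label{intro2}
For $r\in\{1,2,3\}$, one has $m_r(\pi,\tau)\le1$ for all irreducible smooth representations
$\pi$ of $\PGSp_6(F)$ and $\tau$ of $\SO_{2r+1}(F)$.
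\end{thm}

Let us compare these theorems with earlier work.
Assuming the local Langlands correspondence, Wan and Zhang deduced from geometric multiplicity formulas
that the multiplicities add up to one over a tempered Vogan packet,
which includes a quaternionic inner form.
In \cite{WZ2} they proved their conjecture over Archimedean fields.
Over $p$-adic fields they used endoscopy and parabolic induction to reduce it
to the packet form for smaller models, unless the packet consists of a single discrete series.
No such reduction is possible in that remaining case, and Theorem \ref{intro1} settles it.
\vskip 5pt

We do not use a multiplicity formula. The proof has three steps.
\begin{itemize}
\item
The theta correspondence carries the models of $\pi$ to models of a representation of $\PGSO_8$.
This computation is of a standard kind. For isometry groups it is a case of the theorem of
Gomez--Zhu \cite{GZ}, and theta correspondences between strongly tempered models
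are discussed in \cite{MWZ}.
\item
Triality turns the resulting models into the Bessel models for $\SO_8\times\SO_{2r+1}$,
where the Gross--Prasad conjecture is a theorem \cite{W}, \cite{MW}.
The idea of composing this theta lift with triality is due to
Gan--Savin \cite{GS} and Chenevier--Gan \cite{CG}, who used it to construct the spin lifting.
\item
The lifted representations may become reducible on $\SO_8$.
Using stability and a count of Whittaker functionals, we show that
a whole packet gives one packet of $\SO_8$, with each member occurring exactly once.
\end{itemize}
\vskip 5pt

Our results have the following limitations.
After a twist they apply whenever the central character of $\pi$ is trivial on $-1$.
The other central characters would require the Gross--Prasad conjecture for $\GSpin_8$,
and we do not treat them.
We work only on the split groups; the inner form is governed by the sum formula of Wan and Zhang.
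In a packet with several members we label the distinguished one through $\SO_8$,
and we do not compare this label with the endoscopic label for $\PGSp_6$.
Finally, we rely on Arthur's classification \cite{Ar2}, and hence on the hypotheses under which it is proved.
\vskip 5pt

The paper is arranged as follows.
Sections \ref{models} and \ref{param} contain the definitions, and Section \ref{results} the main results.
Theta lifts are studied in Section \ref{lifts}, and the proofs are completed in Section \ref{proofs}.
The facts we need about $L$-packets and Bessel models are collected in Appendices \ref{LLC} and \ref{GP}.

\section{Models and local theta correspondence}\label{models}

\subsection{Spaces and groups}
Fix a nontrivial character $\psi$ of $F$.
We identify algebraic groups with their groups of $F$-points.
Representations are smooth and complex, and $\ind$ denotes compact induction.

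Let $W$ be a symplectic space of dimension $6$.
Let $V=X\oplus X^*$ be the split quadratic space of dimension $8$, with $X$ and $X^*$ isotropic.
All similitude characters are denoted by $\lambda$, and all orthogonal groups are split.
For a representation $\sigma$ of $\SO_{2k}$ or $\GSO_{2k}$, let $\sigma^c$ be its conjugate
by an element of $\Oo_{2k}\setminus\SO_{2k}$, and put $[\sigma]=\{\sigma,\sigma^c\}$.

Set $S_1=\GL_2$, $S_2=\GSp_4$ and $S_3=\GSpin_7$, so that $S_r/F^\times=\SO_{2r+1}$. Put
\[
R_r=\{(g,s)\in\GSp(W)\times S_r\mid\lambda(g)=\lambda(s)\}.
\]

\subsection{Weil representations}
The Weil representation $\omega$ of $\Sp(W)\times\Oo(V)$ extends to
\[
R=\{(g,h)\in\GSp(W)\times\GO(V)\mid\lambda(g)=\lambda(h)\};
\]
see \cite{Ro}. Let $P=MN$ be the stabilizer of $X$ in $\GSO(V)$.
We write $m(a,\lambda)\in M$ for the element with similitude $\lambda$ which acts on $X$ by $a$,
and $N=\{n(b)\mid b\in\wedge^2X\}$.
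For $T\in\Hom(X,W)$, let $\beta_T\in\wedge^2X^*$ be the pullback of the symplectic form.
Then $\omega$ is realized on the Schwartz space $\Sc(\Hom(X,W))$, with
\begin{equation}\label{weil}
\begin{aligned}
\omega(g,m(a,\lambda))\varphi(T)&=|\det a|^3|\lambda|^{-6}\varphi(g^{-1}Ta),\\
\omega(1,n(b))\varphi(T)&=\psi(\beta_T(b))\varphi(T).
\end{aligned}
\end{equation}
In particular the scalars $(t,t)$ act trivially.

\subsection{The three models}
Write $W=W_4\oplus W_2$ as an orthogonal sum, and $W_4=Y\oplus Y^*$ with $Y,Y^*$ isotropic.

For $r=2$, identify $S_2$ with $\GSp(W_4)$, and put
\[
H_2=\{(s\oplus h,s)\mid s\in S_2,\ h\in\GSp(W_2),\ \lambda(s)=\lambda(h)\},\qquad\xi_2=\1.
\]

For $r=1$, identify $S_1$ with $\GSp(W_2)$ and fix an isomorphism $j\colon Y\to W_2$.
For $s\in S_1$, let $\iota(s)\in\GSp(W)$ be the element which preserves $Y^*$
and acts by $s$ on $W_2$ and by $j^{-1}sj$ on $Y$.
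Let $U$ be the unipotent radical of the stabilizer of $Y$.
For $u\in U$, put $x_u=(u-1)|_{W_2}\in\Hom(W_2,Y)$. We set
\[
H_1=\{(\iota(s)u,s)\mid s\in S_1,\ u\in U\},\qquad\xi_1(\iota(s)u,s)=\psi(\tr(jx_u)).
\]
For $r=1,2$ the group $H_r$ is a unimodular subgroup of $R_r$,
and $m_r(\pi,\tau)$ is defined as in the introduction.

For $r=3$, embed $S_3$ in $\GSO(V)$ by the spin representation, so that $R_3\subset R$. We set
\[
m_3(\pi,\tau)=\dim\Hom_{R_3}(\omega\otimes(\pi\boxtimes\tau),\C).
\]

\subsection{Theta correspondence}
For $\pi_0\in\Irr(\Sp_{2k})$, let $\Theta(\pi_0)$ be its big theta lift to $\Oo_{2k+2}$.
We shall use the following known results.

\begin{thm}\label{known}
\begin{enumerate}
\item
$\Theta(\pi_0)$ has finite length. If it is nonzero, it has a unique irreducible quotient
$\theta(\pi_0)$, and this quotient determines $\pi_0$.
\item
$\theta(\pi_0)\otimes\det$ is not a theta lift from $\Sp_{2k}$.
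Hence $\theta(\pi_0)|_{\SO_{2k+2}}$ is irreducible and determines $\pi_0$.
\item
If $\pi_0$ is tempered, then $\Theta(\pi_0)$ is zero or irreducible and tempered.
\item
Let $\phi_0$ be a tempered parameter of $\Sp(W)$.
As $\pi_0$ runs over the packet $\Pi_{\phi_0}$, the nonzero representations $\theta(\pi_0)|_{\SO(V)}$
are exactly the members of the packet $\Pi_{\phi_0\oplus\1}$ of $\SO(V)$.
\end{enumerate}
\end{thm}

Here (1) is due to Kudla \cite{Ku} and to Howe duality \cite{GT},
(2) follows from the conservation relation \cite{SZ},
(3) is in \cite[Appendix C]{GI},
and (4) is contained in \cite[Theorems 4.1 and 4.3]{AG}.
\vskip 5pt

For $\pi\in\Irr(\PGSp(W))$, put
\[
\Theta(\pi)=(\omega\otimes\pi^\vee)_{\Sp(W)}.
\]
This is a representation of $R/\Sp(W)=\GO(V)$ on which the scalars act trivially.
We regard it as a representation of $\PGSO(V)$.
Recall that $\pi^\vee\cong\pi$ by \cite{RV}.

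\section{Parametrization of irreducible representations}\label{param}
Number the simple roots of $\SO(V)$ so that $\alpha_2$ is the central node,
$\alpha_1$ defines the stabilizer of an isotropic line, and $\alpha_4$ defines $P$.
Let $\mathbf{t}$ be the pinned automorphism of $\PGSO(V)$ which exchanges $\alpha_1$ and $\alpha_4$.
We consider the isogeny
\[
f\colon\SO(V)\longrightarrow\PGSO(V)\overset{\mathbf{t}}{\longrightarrow}\PGSO(V).
\]
The notation $\Sigma|_{\SO(V)}$ always means pullback by the first arrow alone.
\vskip 5pt

Let $\pi\in\Irr(\PGSp(W))$ with $\Theta(\pi)\ne0$.
By Lemma \ref{sim} below, $\Theta(\pi)$ has a unique irreducible quotient $\theta(\pi)$.
The constituents of $f^*\theta(\pi)$ are conjugate under $\GSO(V)$, so they have a common $L$-parameter
\[
\phi_\pi^{\spin}\colon\WD_F\longrightarrow\SO_8(\C),
\]
taken up to $\Oo_8(\C)$-conjugacy. This is the spin parameter of \cite{GS} and \cite{CG}.
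For unramified $\pi$ it is the image of the Satake parameter under the spin representation.
\vskip 5pt

Suppose in addition that $\pi$ is tempered.
Let $\XX(\pi)$ be the $L$-packet of $\PGSO(V)$ which contains $\theta(\pi)$ (Theorem \ref{xu}). We put
\[
\Pi(\pi)=\{\pi'\in\Irr(\PGSp(W))\text{ tempered}\mid\Theta(\pi')\in\XX(\pi)\}.
\]

\begin{rem}\label{packets}
In the local Langlands correspondence for $\PGSp_6$ given in the appendices of \cite{GS},
the set $\Pi(\pi)$ consists of those members of the $L$-packet of $\pi$ whose theta lift is nonzero.
The other members have multiplicity zero by Theorem \ref{main3} (1).
Thus the sum in Theorem \ref{main1} is the sum over the whole packet.
Our proofs do not use this identification.
For a packet with one member we verify it directly in \S\ref{temp}.
\end{rem}

For a symplectic representation $\phi$ of $\WD_F$, we write $\ep(\phi)=\ep(1/2,\phi,\psi)$.
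This sign does not depend on $\psi$.

\section{Main results}\label{results}
Throughout, $r\in\{1,2,3\}$. The first theorem answers Problem A.

\begin{thm}\label{main1}
Let $\pi\in\Irr(\PGSp(W))$ be tempered with $\Theta(\pi)\ne0$,
and let $\phi'$ be a tempered parameter of $\SO_{2r+1}$. Then
\[
\sum_{\pi'\in\Pi(\pi)}\ \sum_{\tau\in\Pi_{\phi'}}m_r(\pi',\tau)
=\frac{1+\ep(\phi_\pi^{\spin}\otimes\phi')}{2}.
\]
\end{thm}

The other two theorems concern Problem B.
The characters $\chi$ and $\chi'$ are the Gross--Prasad characters \eqref{chars}.

\begin{thm}\label{main2}
Let $\pi\in\Irr(\PGSp(W))$ with $\Theta(\pi)\ne0$, and let $\tau\in\Irr(\SO_{2r+1})$.
Assume that $\phi=\phi_\pi^{\spin}$ and $\phi'=\phi_\tau$ are generic, for example tempered.
Then $m_r(\pi,\tau)=1$ if and only if the following conditions hold:
\begin{itemize}
\item $\ep(\phi\otimes\phi')=1$;
\item $\tau$ is the member of $\Pi_{\phi'}$ with character $\chi'$;
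\item $f^*\theta(\pi)$ has a constituent $\sigma$ such that $[\sigma]\in\Pi_\phi$ has character $\chi$.
\end{itemize}
\end{thm}

\begin{thm}\label{main3}
Let $\pi\in\Irr(\PGSp(W))$ and $\tau\in\Irr(\SO_{2r+1})$ be arbitrary.
\begin{enumerate}
\item If $\Theta(\pi)=0$, then $m_r(\pi,\tau)=0$.
\item If $\Theta(\pi)\ne0$, then
\[
m_r(\pi,\tau)\le\frac{1+\ep(\phi_\pi^{\spin}\otimes\phi_\tau)}{2}.
\]
\end{enumerate}
\end{thm}

Theorem \ref{intro2} is immediate from Theorem \ref{main3}.
Theorems \ref{main1} and \ref{intro1} are proved in \S\ref{temp},
and Theorems \ref{main2} and \ref{main3} in \S\ref{nontemp}.

\section{Irreducibility and stability of theta lifts}\label{lifts}

\subsection{Passage to similitude groups}

\begin{lem}\label{sim}
\begin{enumerate}
\item
Let $\pi\in\Irr(\PGSp(W))$ with $\Theta(\pi)\ne0$.
Then $\Theta(\pi)$ has finite length and a unique irreducible quotient.
If $\pi$ is tempered, then $\Theta(\pi)$ is irreducible and tempered, and $\Theta(\pi)^c\cong\Theta(\pi)$.
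\item
Let $\phi_0$ be a tempered parameter of $\Sp(W)$.
Let $\Sigma\in\Irr(\PGSO(V))$ be such that $\Sigma|_{\SO(V)}$ meets $\Pi_{\phi_0\oplus\1}$.
Then $\Sigma\cong\Theta(\pi)$ for a unique tempered $\pi\in\Irr(\PGSp(W))$.
\end{enumerate}
\end{lem}
\begin{proof}
By \cite{AP}, we have $\pi|_{\Sp(W)}=\bigoplus_i\pi_i$ with distinct irreducible $\pi_i$. Hence
\begin{equation}\label{res}
\Theta(\pi)|_{\SO(V)}=\bigoplus_i\Theta(\pi_i)|_{\SO(V)}.
\end{equation}
An element $h\in\GSO(V)$ permutes these summands in the same way as
any $g\in\GSp(W)$ with $\lambda(g)=\lambda(h)$ permutes the $\pi_i$.
Since $\lambda(\GSO(V))=F^\times$, this action is transitive.

Taking the maximal semisimple quotient commutes with restriction to a normal subgroup of finite index.
So the maximal semisimple quotient of $\Theta(\pi)$ restricts to $\bigoplus_i\theta(\pi_i)|_{\SO(V)}$.
By Theorem \ref{known} (2), these summands are irreducible and pairwise non-isomorphic.
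They are permuted transitively, so the quotient is irreducible.
If $\pi$ is tempered, then by Theorem \ref{known} (3) this quotient is all of $\Theta(\pi)$ and is tempered.
It is $c$-invariant because it extends to $\GO(V)$. This proves (1).
\vskip 5pt

For (2), Theorem \ref{known} (4) gives $\pi_1\in\Pi_{\phi_0}$ with
$\theta(\pi_1)|_{\SO(V)}\subset\Sigma|_{\SO(V)}$.
As $(-1,-1)$ acts trivially on $\omega$, the central character of $\pi_1$ is trivial.
Choose $\pi\in\Irr(\PGSp(W))$ containing $\pi_1$.
Then $\Theta(\pi)$ and $\Sigma$ have a common constituent on $\SO(V)$,
so they differ by a twist by $\mu\circ\lambda$ with $\mu^2=\1$.
Since $\Theta$ commutes with such twists, we obtain existence.

Suppose that $\Theta(\pi)\cong\Theta(\pi')$.
By \eqref{res} and Theorem \ref{known} (2), $\pi$ and $\pi'$ have a common constituent $\pi_1$.
Thus $\pi'\cong\pi\otimes(\mu\circ\lambda)$, where $\mu\circ\lambda$ is a self-twist of $\Theta(\pi)$.
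When the restriction is multiplicity free, the self-twists are exactly the characters
which are trivial on the stabilizer of a constituent.
The stabilizers of $\pi_1$ and of $\theta(\pi_1)|_{\SO(V)}$ have the same image under $\lambda$.
Hence $\mu\circ\lambda$ is also a self-twist of $\pi$, and $\pi'\cong\pi$.
\end{proof}

\subsection{Standard modules}

\begin{lem}\label{standard}
Let $\pi\in\Irr(\PGSp(W))$ be non-tempered with $\Theta(\pi)\ne0$.
Then $\Theta(\pi)$ is a quotient of a standard module of $\PGSO(V)$
which is induced from a proper parabolic subgroup.
\end{lem}
\begin{proof}
We first treat a constituent $\pi_1$ of $\pi|_{\Sp(W)}$,
using Kudla's filtration \cite{Ku} as in \cite[Appendix C]{GI} and \cite[\S5.1]{AG}.
Suppose that $\pi_1$ is a quotient of $\rho|\det|^s\rtimes\pi_2$,
where $\rho$ is an irreducible tempered representation of $\GL_d$, $s>0$, and $\pi_2$ is irreducible.
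Then $\pi_1$ embeds in $\rho^\vee|\det|^{-s}\rtimes\pi_2$.

The corresponding Jacquet module of $\omega$ has a filtration with quotients $J^0,\dots,J^d$.
For $a<d$, the module $J^a$ is induced from the parabolic subgroup of $\GL_d$
with Levi factor $\GL_{d-a}\times\GL_a$, and $\GL_{d-a}$ acts on the inducing data by $|\det|^{(d-a+1)/2}$.
By Casselman's criterion, the central exponents of $\GL_{d-a}$ on the opposite Jacquet module of
$\rho^\vee|\det|^{-s}$ are negative.
By Bernstein's reciprocity, $J^a$ therefore has no nonzero map to $\rho^\vee|\det|^{-s}\boxtimes\pi_2$.
The remaining piece $J^d$ gives a surjection
\[
\rho|\det|^s\rtimes\Theta(\pi_2)\twoheadrightarrow\Theta(\pi_1).
\]
The same argument applies to each pair $(\Sp_{2k},\Oo_{2k+2})$.
Iterating it along the Langlands data of $\pi_1$, we find that $\Theta(\pi_1)$ is a quotient of
\[
I_1=\rho_1|\det|^{s_1}\times\dots\times\rho_t|\det|^{s_t}\rtimes\Theta(\pi_0),
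\qquad s_1>\dots>s_t>0,\quad t\ge1,
\]
with $\rho_i$ and $\pi_0$ tempered.
By Theorem \ref{known} (2) and (3), $I_1$ restricts to a standard module of $\SO(V)$.
Its central character is trivial, since that of its nonzero quotient $\Theta(\pi_1)$ is.
\vskip 5pt

Now induce $I_1$ from the image of $\SO(V)$ to $\PGSO(V)$.
By induction in stages, the result is a finite direct sum of standard modules.
It maps onto $\Theta(\pi)$, because the translates of $\Theta(\pi_1)$ span $\Theta(\pi)$.
By Lemma \ref{sim} (1), $\Theta(\pi)$ has a unique maximal proper submodule,
so one of the summands already maps onto it.
\end{proof}

\subsection{Pullback of packets}
The next proposition gives exact multiplicities in the tempered case.

\begin{prop}\label{key}
Let $\pi$ be tempered with $\Theta(\pi)\ne0$, and write
\[
\bigoplus_{\pi'\in\Pi(\pi)}f^*\Theta(\pi')=\sigma_1\oplus\dots\oplus\sigma_n
\]
with $\sigma_i$ irreducible.
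Then $i\mapsto[\sigma_i]$ is a bijection from $\{1,\dots,n\}$ onto $\Pi_{\phi_\pi^{\spin}}$.
\end{prop}
\begin{proof}
Put $\XX=\XX(\pi)$, and let $\phi_0$ be the parameter of the constituents of $\pi|_{\Sp(W)}$.
By Lemma \ref{sim}, $\Theta$ is a bijection from $\Pi(\pi)$ onto $\XX$,
and all members of $\XX$ are $c$-invariant.
So Theorem \ref{xu} shows that the sum of characters $\sum_{\Sigma\in\XX}\ch_\Sigma$ is stable.
An isogeny takes stably conjugate elements to stably conjugate elements.
Hence $\sum_i\ch_{\sigma_i}$ is stable, and so is $\sum_i(\ch_{\sigma_i}+\ch_{\sigma_i^c})$.
The $\sigma_i$ are tempered. By Theorem \ref{arthur} (3), the number
\[
n_\phi=\#\{i\mid[\sigma_i]=[\sigma]\},\qquad[\sigma]\in\Pi_\phi,
\]
depends only on the tempered parameter $\phi$.
\vskip 5pt

Fix a Whittaker datum of $\SO(V)$, and let $w(\cdot)$ be the dimension of the space of Whittaker functionals.
Both isogenies $\SO(V)\to\PGSO(V)$ identify maximal unipotent subgroups,
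and all Whittaker data of the adjoint group are conjugate.
Thus $w(f^*\Sigma)=w(\Sigma|_{\SO(V)})$ for every $\Sigma$.
By Theorem \ref{arthur} (2) and Theorem \ref{xu},
\[
\sum_\phi n_\phi=\sum_iw(\sigma_i)=\sum_{\Sigma\in\XX}w(\Sigma|_{\SO(V)})
=\sum_{\sigma\in\Pi_{\phi_0\oplus\1}}w(\sigma)=1.
\]
Therefore one $n_\phi$ equals $1$ and the others vanish.
This $\phi$ is $\phi_\pi^{\spin}$ by definition.
\end{proof}

\section{Proof of main theorems}\label{proofs}

\subsection{Transfer of models}
We define subgroups $S_r\ltimes N_r$ of $\GSO(V)$ and characters $\psi_r$ of $N_r$.
Put $N_3=\{1\}$ and $\psi_3=\1$.
For $r=1,2$, choose an injective map $T_r\colon X\to W$ with
\[
T_1(X)=Y\oplus W_2,\qquad T_2(X)=W_4,
\]
and put $\beta_r=\beta_{T_r}$.
The group $S_r$ acts on $T_r(X)$, through $\iota$ if $r=1$.
Let $a(s)$ be the resulting action on $X$, and embed $S_r$ in $M$ by $s\mapsto m(a(s),\lambda(s))$.
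In both cases $\det a(s)=\lambda(s)^2$,
so the factor $|\det a|^3|\lambda|^{-6}$ in \eqref{weil} is trivial on $R_r$.

Put $N_2=N$ and $\psi_2(n(b))=\psi(\beta_2(b))$.
For $r=1$, identify $X$ with $Y\oplus W_2$ by $T_1$, and put
\[
N'=\{m(1+x,1)\mid x\in\Hom(W_2,Y)\},\qquad N_1=N'\ltimes N,
\]
\[
\psi_1(m(1+x,1)n(b))=\psi(\tr(jx)+\beta_1(b)).
\]
The character $\psi_r$ is fixed by $S_r$, and we extend it trivially to $S_r$.

\begin{prop}\label{transfer}
For all irreducible $\pi$ and $\tau$, we have
\[
m_r(\pi,\tau)=\dim\Hom_{S_r\ltimes N_r}(\Theta(\pi)\otimes\tau,\psi_r).
\]
\end{prop}
\begin{proof}
Since $\pi^\vee\cong\pi$, the space on the right is
\begin{equation}\label{hom}
\Hom_{R_r\ltimes N_r}(\omega\otimes(\pi\boxtimes\tau),\psi_r).
\end{equation}
For $r=3$ there is nothing more to prove.
For $r=1,2$, the formulas \eqref{weil} show that the $(N,\psi_r)$-coinvariants of $\omega$ are $\Sc(Z_r)$, where
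\[
Z_r=\{T\in\Hom(X,W)\mid\beta_T=\beta_r\}.
\]

Suppose that $r=2$. Then $Z_2$ is the set of isometric embeddings of $(X,\beta_2)$ into $W$.
By Witt's theorem it is a single $\Sp(W)$-orbit. The stabilizer of $T_2$ in $R_2$ is $H_2$.
Thus $\Sc(Z_2)=\ind_{H_2}^{R_2}\1$.
Both groups are unimodular, so Frobenius reciprocity identifies \eqref{hom} with
$\Hom_{H_2}(\pi\boxtimes\tau,\1)$.
\vskip 5pt

Suppose that $r=1$. The radical of $\beta_1$ is $Y$, so $\ker T\subset Y$ for every $T\in Z_1$.
If $\ker T\ne0$, then $T$ is fixed by the subgroup $\Hom(W_2,\ker T)$ of $N'$, on which $\psi_1$ is nontrivial.
Hence the closed subset of non-injective maps contributes nothing to the $(N',\psi_1)$-coinvariants.
Taking these coinvariants is exact, so we may replace $Z_1$ by the open subset $Z_1^\circ$ of injective maps.

By Witt's theorem, $Z_1^\circ$ is a single $\Sp(W)$-orbit.
An element of $\Sp(W)$ which is trivial on $Y$ and on $Y^\perp/Y$ lies in $U$.
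So the stabilizer of $T_1$ in $R_1\ltimes N'$ consists of the elements
\[
\big(\iota(s)u,\ m(a(s)(1+x_u),\lambda(s))\big),\qquad s\in S_1,\ u\in U.
\]
This group is isomorphic to $H_1$, and $\psi_1$ restricts to $\xi_1$ on it.
The groups involved are again unimodular, and Frobenius reciprocity identifies \eqref{hom} with
$\Hom_{H_1}(\pi\boxtimes\tau,\xi_1)$.
\end{proof}

\subsection{Triality}
Let $b(\sigma,\tau)$ be the Bessel multiplicity for $\SO(V)\times\SO_{2r+1}$ (Appendix \ref{GP}).

\begin{prop}\label{bessel}
For all irreducible $\pi$ and $\tau$, we have $m_r(\pi,\tau)=b(f^*\Theta(\pi),\tau)$.
\end{prop}
\begin{proof}
By Proposition \ref{transfer}, it suffices to show that $f$ maps the Bessel subgroup isomorphically onto
$(S_r/F^\times)\ltimes N_r$, compatibly with the characters, up to conjugation by $\GO(V)$.
Such a conjugation does not change the class of $\Theta(\pi)$.
The identification of the reductive parts is immaterial,
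since every automorphism of the algebraic group $\SO_{2r+1}$ is inner.

For $r=3$, the automorphism $\mathbf{t}$ exchanges the vector representation with a half-spin representation.
The latter restricts to the spin representation of $\Spin_7$.
Thus $f(\SO_7)$ is the image of $S_3$.
\vskip 5pt

For $r=2$, the unipotent part of the Bessel subgroup is the radical of the parabolic subgroup
obtained by removing $\alpha_1$. For $r=1$, one removes $\alpha_1$ and $\alpha_2$.
In both cases the Bessel character lies in the open orbit of the Levi factor over $\overline F$,
and $\SO_{2r+1}$ is the identity component of its stabilizer.

The isogeny $f$ maps these radicals isomorphically onto those obtained by removing
$\alpha_4$, respectively $\alpha_4$ and $\alpha_2$. These are $N_2$ and $N_1$.
For $N_2$, the open orbit consists of the nondegenerate alternating forms on $X$.
For $N_1$, it consists of the pairs formed by an isomorphism $Y\to W_2$
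and a nonzero alternating form on $W_2$.
In each case the rational points form one orbit under the rational points of the Levi factor,
and this orbit contains $\psi_r$.
The stabilizer of $\psi_r$ in the Levi factor of $\PGSO(V)$ is $S_r/F^\times$.
After a conjugation, $f$ therefore restricts to an isogeny $\SO_{2r+1}\to S_r/F^\times$.
This is an isomorphism, because $\SO_{2r+1}$ is adjoint.
\end{proof}

In particular, Theorem \ref{main3} (1) holds.

\subsection{Tempered representations}\label{temp}
Let $\pi$ be tempered with $\Theta(\pi)\ne0$, and put $\phi=\phi_\pi^{\spin}$.
By Propositions \ref{bessel} and \ref{key},
\begin{equation}\label{sum}
\sum_{\pi'\in\Pi(\pi)}m_r(\pi',\tau)=\sum_{[\sigma]\in\Pi_\phi}b(\sigma,\tau)
\end{equation}
for every irreducible $\tau$.
Summing over $\tau\in\Pi_{\phi'}$ and applying Theorem \ref{gp} (1), we obtain Theorem \ref{main1}.
\vskip 5pt

Now let $\pi$ be as in Theorem \ref{intro1}.
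A tempered packet of $\GSp(W)$ restricts to a full packet of $\Sp(W)$ by \cite{Xu}.
So $\pi|_{\Sp(W)}$ is the sum of all members of some $\Pi_{\phi_0}$.
By \eqref{res} and Theorem \ref{known} (4),
$\Theta(\pi)|_{\SO(V)}$ is the sum of all members of $\Pi_{\phi_0\oplus\1}$.
In particular $\Theta(\pi)\ne0$, and Theorem \ref{xu} gives $\XX(\pi)=\{\Theta(\pi)\}$.
Hence $\Pi(\pi)=\{\pi\}$ by Lemma \ref{sim} (2),
and Theorem \ref{intro1} follows from Theorem \ref{main1}.

\subsection{Non-tempered representations}\label{nontemp}

\begin{lem}\label{cover}
Let $\pi\in\Irr(\PGSp(W))$ with $\Theta(\pi)\ne0$.
Possibly after applying $c$, the representation $f^*\Theta(\pi)$ is a quotient of
\begin{equation}\label{modules}
\bigoplus_i\rho_1|\det|^{s_1}\times\dots\times\rho_t|\det|^{s_t}\rtimes\sigma_i,
\qquad s_1\ge\dots\ge s_t\ge0.
\end{equation}
Here the $\rho_l$ are irreducible and tempered,
the $[\sigma_i]$ are pairwise distinct members of one tempered packet $\Pi_{\phi_1}$ of some $\SO_{2k}$,
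and the parameter attached to these data is $\phi_\pi^{\spin}$.
\end{lem}
\begin{proof}
For tempered $\pi$ this is Proposition \ref{key}, with $t=0$.
Otherwise, let $I$ be the standard module given by Lemma \ref{standard}.
Its Langlands quotient is $\theta(\pi)$.
The representation $\mathbf{t}^*I$ is again a standard module induced from a proper parabolic subgroup.
Up to $c$, it has the form
\[
\rho_1|\det|^{s_1}\times\dots\times\rho_t|\det|^{s_t}\rtimes\Sigma_1,
\]
where $\Sigma_1$ is an irreducible essentially tempered representation of $\GSO_{2k}$ and $k\in\{0,2,3\}$.
Thus $f^*I$ has the form \eqref{modules}, with $\Sigma_1|_{\SO_{2k}}=\bigoplus_i\sigma_i$.

If $k=0$ there is only one summand.
If $k=2$ or $3$, then $\GSO_{2k}$ is a central quotient of $\GL_2\times\GL_2$ or $\GL_4\times\GL_1$,
so $\Sigma_1$ is generic.
The $\sigma_i$ are conjugate under $\GSO_{2k}$.
Hence they lie in one packet, and each is generic for some Whittaker datum.
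Suppose that $[\sigma_i]=[\sigma_{i'}]$ with $i\ne i'$.
By Theorem \ref{arthur} (2), both are then generic for the same datum.
This contradicts the uniqueness of Whittaker functionals on $\Sigma_1$.
\end{proof}

We now prove Theorem \ref{main3} (2).
Write $\tau$ as the quotient of a standard module whose tempered part $\tau_1$ has parameter $\phi_1'$.
By Proposition \ref{bessel}, Lemma \ref{cover} and Theorem \ref{gp},
\[
m_r(\pi,\tau)\le\sum_ib(\sigma_i,\tau_1)\le\frac{1+\ep(\phi_1\otimes\phi_1')}{2}.
\]
We have $\phi_\pi^{\spin}=\nu\oplus\phi_1\oplus\nu^\vee$ and
$\phi_\tau=\nu'\oplus\phi_1'\oplus\nu'^\vee$ for some $\nu$ and $\nu'$. Hence
\[
\ep(\phi_\pi^{\spin}\otimes\phi_\tau)
=\ep(\phi_1\otimes\phi_1')\cdot\det(\nu\otimes\phi_\tau)(-1)\cdot\det(\phi_1\otimes\nu')(-1).
\]
Both $\phi_\tau$ and $\phi_1$ have even dimension and trivial determinant,
so the last two factors equal $1$. This proves Theorem \ref{main3}.
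\vskip 5pt

Finally, assume the hypotheses of Theorem \ref{main2}.
By Theorem \ref{gp} (3), the representation \eqref{modules} is semisimple.
Hence $f^*\Theta(\pi)$ is semisimple, and so is $\Theta(\pi)$, because the image of $f$ has finite index.
Thus $\Theta(\pi)=\theta(\pi)$.
By Proposition \ref{bessel} and Theorem \ref{gp} (1),
the multiplicity $m_r(\pi,\tau)$ is nonzero exactly under the three stated conditions.
It is at most one by Theorem \ref{main3}. This proves Theorem \ref{main2}.

\appendix
\section{Local Langlands correspondence}\label{LLC}
A parameter of $\SO_{2k}$ is an orthogonal representation $\phi$ of $\WD_F$
of dimension $2k$ and trivial determinant.
Its packet $\Pi_\phi$ on the split group is a finite set of orbits $[\sigma]$.
Let $A_\phi$ be the component group of the centralizer of $\phi$ in the dual group.
A Whittaker datum labels $\Pi_\phi$ by the characters of $A_\phi$ which are trivial on $-1$.
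If $\phi$ contains $\1$, every orbit in $\Pi_\phi$ has one element.
The packets of $\Sp_{2k}$ and $\SO_{2r+1}$ are labelled in the same way, without passing to orbits.
For all of this, see \cite{Ar2}.

\begin{thm}\label{arthur}
Let $k\ge2$.
\begin{enumerate}
\item
The packets of $\SO_{2k}$ are preserved by conjugation under $\GSO_{2k}$.
\item
Fix a Whittaker datum. Then $\sigma$ is generic if and only if $\sigma^c$ is,
and each tempered packet contains exactly one generic orbit.
\item
A finite sum $\sum_{[\sigma]}n_{[\sigma]}(\ch_\sigma+\ch_{\sigma^c})$ over tempered orbits
is stable if and only if $n_{[\sigma]}$ is constant on each packet.
\end{enumerate}
\end{thm}

For (1), see \cite{Ar2} and \cite{Xu}.
The first assertion of (2) holds because a regular nilpotent element is centralized by a reflection.
For the second, see \cite[Proposition 8.3.2]{Ar2}, \cite{Va} and \cite{At}.
Part (3) is a standard consequence of the character identities of \cite{Ar2}
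and the description of stable tempered characters in \cite{Ar1}; see also \cite{Moe}.

\begin{thm}[Xu \cite{Xu}]\label{xu}
Let $\phi$ be a tempered parameter of $\SO(V)$ which contains $\1$.
The orbits $[\Sigma]$, for $\Sigma\in\Irr(\PGSO(V))$ such that $\Sigma|_{\SO(V)}$ meets $\Pi_\phi$,
are partitioned into packets $\XX$. For each of them,
\[
\bigoplus_{[\Sigma]\in\XX}\Sigma|_{\SO(V)}\cong\bigoplus_{\sigma\in\Pi_\phi}\sigma,
\]
and $\sum_{[\Sigma]\in\XX}(\ch_\Sigma+\ch_{\Sigma^c})$ is stable.
\end{thm}

By Lemma \ref{sim}, all these $\Sigma$ are $c$-invariant.
For this reason we have treated $\XX$ as a set of representations.

\section{Gross--Prasad conjecture}\label{GP}
Fix a Bessel model for the split group $\SO(V)\times\SO_{2r+1}$ as in \cite[\S12]{GGP}.
It determines a Bessel model for every pair $\SO_{2k}\times\SO_{2l+1}$ in the same two Witt towers.
It also determines the Whittaker datum which we use to label packets.
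Let $b(\sigma,\tau)$ be the dimension of the space of Bessel functionals on $\sigma\boxtimes\tau$.
One has $b(\sigma^c,\tau)=b(\sigma,\tau)$.

Let $\phi$ and $\phi'$ be parameters of $\SO_{2k}$ and $\SO_{2l+1}$.
For $a\in A_\phi$, let $\phi^a$ be the $(-1)$-eigenspace of an involution representing $a$,
and define $\phi'^{a'}$ for $a'\in A_{\phi'}$ in the same way. Put
\begin{equation}\label{chars}
\chi(a)=\ep(\phi^a\otimes\phi')\det(\phi^a)(-1)^l,\qquad\chi'(a')=\ep(\phi\otimes\phi'^{a'}).
\end{equation}
A parameter is called generic if its packet has a generic member.

\begin{thm}[Waldspurger \cite{W}, M{\oe}glin--Waldspurger \cite{MW}]\label{gp}
\begin{enumerate}
\item
If $\phi$ and $\phi'$ are generic, then on the split groups
\[
\sum_{[\sigma]\in\Pi_\phi}\ \sum_{\tau\in\Pi_{\phi'}}b(\sigma,\tau)=\frac{1+\ep(\phi\otimes\phi')}{2}.
\]
When this sum is $1$, the pair which contributes has characters $(\chi,\chi')$.
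\item
Let $I=\rho_1|\det|^{s_1}\times\dots\times\rho_t|\det|^{s_t}\rtimes\sigma_1$,
with irreducible tempered $\rho_i$ and $\sigma_1$, and $s_1\ge\dots\ge s_t\ge0$.
Let $I'$ be a representation of $\SO_{2l+1}$ of the same shape, with tempered part $\tau_1$.
Then $b(I,I')\le b(\sigma_1,\tau_1)$.
\item
The standard modules attached to a generic parameter are irreducible.
\end{enumerate}
\end{thm}

\end{document}
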